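\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title{A short proof of the Alon--Bohman--Huang bound\\
for the bipartite decomposition of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $bc(G)$ be the least number of complete bipartite subgraphs whose
edge sets partition the edges of a graph $G$. Stars alone give
$bc(G)\le n-\alpha(G)$, where $n$ is the number of vertices and
$\alpha(G)$ is the independence number. Alon, Bohman and Huang proved
that for some constant $c>0$ the random graph $G=G(n,0.5)$ satisfies
$bc(G)\le n-(1+c)\alpha(G)$ with high probability. We derive their
theorem, with $c=0.2$, from the pigeonhole principle and the classical
estimate for the clique number of a random graph.
\end{abstract}

\section{Introduction}

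A {\em biclique} of a graph $G$ is a complete bipartite subgraph, and
$bc(G)$ is the least number of bicliques whose edge sets partition
$E(G)$. The study of this parameter goes back to Graham and Pollak
\cite{GP}, who showed that $bc(K_n)=n-1$.

If $G$ has $n$ vertices and independence number $\alpha(G)$, then
$bc(G)\le n-\alpha(G)$, since one star for each vertex outside a largest
independent set is enough. A conjecture of Erd\H{o}s, recorded in
\cite{KRW}, stated that for $G=G(n,0.5)$ this bound is attained with high
probability ({\em whp}), meaning with probability $1-o(1)$ as
$n\to\infty$. Chung and Peng \cite{CP} showed that
$n-bc(G)\le(\log n)^{3+\epsilon}$ whp for every fixed $\epsilon>0$.
Alon \cite{Al} refuted the conjecture by saving one biclique for most
values of $n$.

Alon, Bohman and Huang \cite{ABH} then proved that for some absolute
constant $c>0$, whp
$bc(G)\le n-(2+2c)\log_2 n\le n-(1+c)\alpha(G)$. They apply the second
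moment method to a specially designed family of induced bipartite
subgraphs, and control large overlaps by reconstructing a member of the
family from a part of it. This gives $bc(G)\le n-2.015\log_2 n$.
Bohman and Hofstad \cite{BH} adapted the method to $G(n,p)$ with
$p_0<p<0.5$, where $p_0\approx0.312$, and proved that the equality
conjectured by Erd\H{o}s does hold whp for fixed $p<p_0$. In their work
the bicliques with a vertex class of size two play the decisive role.

Here we give a short proof of the theorem of \cite{ABH}, with $c=0.2$.

\begin{theo}
\label{main}
If $G=G(n,0.5)$, then whp
$$
bc(G)\le n-2.4\log_2 n\le n-1.2\,\alpha(G).
$$
\end{theo}

Our starting point is the three-stage exposure in Section 2 of
\cite{ABH}, which yields there the weaker bound
$n-\alpha(G)-\Omega(\log\log n)$. That argument takes a nearly maximum
independent set $I$, finds a few pairs of vertices with equal
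neighborhoods in $I$ by the birthday paradox, and keeps pairs with no
edges among them. We retain this outline and make two changes. First, we
take $I$ only half as large, so that the pigeonhole principle supplies
linearly many pairs. Second, we allow edges between two pairs whenever
the biclique of {\em either} pair can absorb them. This happens with
probability $3/8$, so the pairs we need form a clique in an ordinary
binomial random graph.

Section 2 describes the decomposition, and Section 3 finds it in the
random graph, completing the proof. Section 4 contains some remarks and
a variant with a better constant. All logarithms are in base $2$, and $n$
is taken to be large.

\section{Twins and compatible pairs}

A {\em pair} is a set of two vertices. A pair $P$ is {\em twin over} a
set $S$, disjoint from $P$, if its two vertices have the same neighbors
in $S$. In this case the edges between $P$ and $S$, if there are any,
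form one biclique.

Call two disjoint pairs $P,Q$ {\em compatible} if $P$ is twin over $Q$
or $Q$ is twin over $P$. Equivalently, the $2\times2$ adjacency matrix
between $P$ and $Q$ has equal rows or equal columns. Of the $16$
zero-one matrices of this size, $4$ have equal rows, $4$ have equal
columns and $2$ have both. Hence in $G(n,0.5)$, for fixed $P$ and $Q$,
\begin{equation}
\label{compat}
\Pr(P\mbox{ and }Q\mbox{ are compatible})=\frac{4+4-2}{16}=\frac38.
\end{equation}

\begin{lemma}
\label{decomp}
Let $I$ be an independent set in a graph $G$ on $n$ vertices, and let
$P_1,\ldots,P_m$ be disjoint pairs outside $I$. Suppose that each $P_i$
is a non-edge which is twin over $I$, and that every two of the pairs
are compatible. Then $bc(G)\le n-|I|-m$.
\end{lemma}

\noindent
{\bf Proof:} Put $U=I\cup P_1\cup\cdots\cup P_m$. Assign each edge that
is not contained in $U$ to one of its ends outside $U$. This partitions
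these edges into at most $n-|I|-2m$ stars.

Every edge inside $U$ joins a pair to $I$ or to another pair. Assign the
edges between $P_i$ and $I$ to $P_i$. For $i<j$, choose one of $P_i,P_j$
which is twin over the other, and assign to it all edges between the
two. The edges assigned to $P_i$ are then exactly those between $P_i$
and a set over which it is twin. Thus at most $m$ further bicliques
complete the partition.
\hfill$\Box$

\section{The proof of the main result}

We use two classical facts (see \cite{BE}, \cite{AS}). The few lines
needed to prove them are included at the end of the section.
\begin{itemize}
\item[(A)] For fixed $p,\epsilon\in(0,1)$, whp $G(N,p)$ has a clique of
size $\lfloor(2-\epsilon)\log N/\log(1/p)\rfloor$.
\item[(B)] Whp $\alpha(G(n,0.5))\le2\log n$.
\end{itemize}

\noindent
{\bf Proof of Theorem \ref{main}:} Split the vertex set into parts $X$
and $Y$ with $|X|=\lfloor n/2\rfloor$, and put
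$k=\lfloor\log n\rfloor-2$. We reveal $G$ in three stages.

\medskip\noindent
{\bf Stage 1:} Reveal all edges with an end in $X$. By (A), applied to
the complement of $G[X]$, whp $X$ contains an independent set $I$ of
size $k$. Group the vertices of $Y$ by their neighborhoods in $I$, and
split each group into pairs, leaving over at most one vertex. There are
at most $2^k\le n/4$ groups and $|Y|\ge n/2$. We therefore get at least
$n/8$ disjoint pairs in $Y$, all twin over $I$.

\medskip\noindent
{\bf Stage 2:} Reveal which of these pairs are edges. Each is a non-edge
with probability $1/2$, independently, so by the law of large numbers
whp we can keep $N=\lfloor n/20\rfloor$ non-edges $P_1,\ldots,P_N$.

\medskip\noindent
{\bf Stage 3:} Reveal the rest of $G$. Define a graph $H$ on
$\{1,\ldots,N\}$ by joining $i$ and $j$ when $P_i$ and $P_j$ are
compatible. This depends only on the four potential edges between $P_i$
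and $P_j$. These were not revealed earlier, and different choices of
$\{i,j\}$ involve disjoint sets of potential edges. So by
(\ref{compat}), given the first two stages, $H$ is distributed as
$G(N,3/8)$. Since $2/\log(8/3)=1.413\ldots$, fact (A) shows that whp
$H$ has a clique of size $m\ge1.41\log n$.

\medskip
Applying Lemma \ref{decomp} to $I$ and the pairs in this clique, we get
$$
bc(G)\le n-k-m\le n-2.41\log n+3\le n-2.4\log n.
$$
The second inequality of the theorem is (B).
\hfill$\Box$\medskip

\noindent
{\bf Proof of (A) and (B):} For (A), let $t$ be the stated size, so that
$p^{-t/2}\le N^{1-\epsilon/2}$. Fix $t$ disjoint sets of
$s=\lfloor N/t\rfloor$ vertices each, and let $Z$ count the transversals
of these sets which are cliques. The number $J$ of vertices common to
two independent uniformly random transversals has distribution
$\mathrm{Bin}(t,1/s)$. As $\binom J2\le tJ/2$,
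$$
\frac{E(Z^2)}{E(Z)^2}=E\Big(p^{-\binom J2}\Big)
\le E\Big(N^{(1-\epsilon/2)J}\Big)
\le\Big(1+\frac{N^{1-\epsilon/2}}{s}\Big)^t=1+o(1),
$$
and $Z>0$ whp by Chebyshev's inequality. For (B), take
$t=\lfloor2\log n\rfloor+1$. Then $n<2^{t/2}$, so the expected number of
independent sets of size $t$ is
$\binom nt2^{-\binom t2}\le2^{t/2}/t!=o(1)$.
\hfill$\Box$

\section{Concluding remarks and open problems}

\begin{itemize}
\item It is essential that either of two pairs may absorb the edges
between them. If we required $P_i$ to be twin over $P_j$ for all $i<j$,
then $3/8$ would be replaced by $1/4$, and the proof would give only
$k+m=(2+o(1))\log n$, which is the size of a largest independent set.
Any constant probability above $1/4$ gives some $c>0$.
\item It is asked in \cite{ABH}, and again in \cite{BH}, whether
$bc(G)=n-O(\log n)$ whp for $G=G(n,0.5)$. To the best of our knowledge
this is still open.
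\end{itemize}

We end with a variant which is not needed for Theorem \ref{main}. If one
drops the independent set and repeats the proof of (A) directly for
compatible pairs, a little more computation gives $c=0.4$.

\begin{theo}
\label{better}
If $G=G(n,0.5)$, then whp $bc(G)\le n-2.8\log n$.
\end{theo}

\noindent
{\bf Proof:} Put $q=3/8$. Let $P,Q$ be disjoint pairs, and suppose we
are told the status of the $e$ potential edges between a subset of $P$
and a subset of $Q$, so $e\in\{0,1,2,4\}$. We claim that the conditional
probability that $P$ and $Q$ are compatible is at most $q^{1-e/4}$. For
$e=0$ it equals $q$. The same holds for $e=1$, as compatibility is
preserved by complementing the matrix. For $e=2$ it is at most
$1/2<q^{1/2}$, since a given row or column extends to at most two
compatible matrices. For $e=4$ the bound is trivial.

Let $m=\lceil2.8\log n\rceil$, and fix $2m$ disjoint sets of
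$s=\lfloor n/(2m)\rfloor$ vertices each. Call a transversal
$T=(v_1,\ldots,v_{2m})$ of these sets {\em good} if the $m$ pairs
$\{v_{2i-1},v_{2i}\}$ are non-edges and every two of them are
compatible. This has probability $\pi=2^{-m}q^{\binom m2}$. Let $Z$ be
the number of good transversals. By Lemma \ref{decomp} with
$I=\emptyset$, it is enough to show that $Z>0$ whp.

Suppose $T$ and $T'$ have $j$ common vertices, and condition on any
outcome of $G[T]$. The $m+\binom m2$ requirements for $T'$ to be good
concern disjoint sets of potential edges, and so remain independent. At
most $j/2$ pairs of $T'$ lie inside $T$, and the values of $e$ in the
compatibility requirements add up to at most $\binom j2\le jm$. By the
claim,
$$
\Pr(T'\mbox{ is good}\mid T\mbox{ is good})\le\pi\lambda^j,
\qquad\mbox{where}\quad\lambda=\sqrt2\,q^{-m/4}.
$$
Since $0.7\log(8/3)<0.991$, we have $\lambda=O(n^{0.991})$. For two
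independent random transversals $j$ has distribution
$\mathrm{Bin}(2m,1/s)$, and hence
$E(Z^2)/E(Z)^2\le(1+\lambda/s)^{2m}=1+o(1)$. Chebyshev's inequality
finishes the proof.
\hfill$\Box$

\end{document}
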